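\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Asymptotic rays and ergodic measures]{Asymptotic Teichm\"uller rays with different numbers of ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G15, Secondary 30F60, 37E35}
\keywords{Teichm\"uller geodesic; moduli space; asymptotic rays; unique ergodicity}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We show that the asymptotic behavior of a Teichm\"uller ray in moduli space does not determine whether its vertical foliation is uniquely ergodic. On every surface of complexity at least three, we construct two rays whose flat surfaces at time $t$ are related by homeomorphisms with derivative tending uniformly to the identity, although exactly one of the two minimal vertical foliations is uniquely ergodic. Hence no criterion which depends only on the asymptotic flat geometry is both necessary and sufficient. For the Teichm\"uller distance, in every complexity at least two, a single asymptotic class realizes all possible numbers of ergodic measures. The proofs rest on a realization of slowly varying Markov chains by Teichm\"uller rays.
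\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be an oriented surface of genus $g$ with $n$ punctures, let $\xi=3g-3+n\geq 2$ be its complexity, and let $T(S)$ be its Teichm\"uller space. Given a holomorphic quadratic differential $q$ of unit norm, we obtain $q_t$ by applying $x+iy\mapsto e^tx+ie^{-t}y$ in the natural coordinates of $q$. The underlying Riemann surfaces form the Teichm\"uller ray $r_q(t)$. When the vertical foliation of $q$ is minimal, we write $\nu(q)$ for the number of its ergodic transverse measures up to scale. Unique ergodicity means $\nu(q)=1$, and always $\nu(q)\le\xi$.

In $T(S)$, the asymptotic behavior of a ray determines its topological foliation. Indeed, rays at bounded distance have topologically equivalent and mutually absolutely continuous vertical foliations (\cite{Iva}, \cite{LM}). In the other direction, Masur \cite{Mas80} proved asymptoticity for rays with a common uniquely ergodic foliation without loops of saddle connections. Amano \cite{Ama} computed the limit of the distance between any two Jenkins-Strebel rays, and Hu, Lyu, Miyachi and Qi \cite{HLMQ} extended the formula to sums of curves and uniquely ergodic foliations. In moduli space, Farb and Masur \cite{FM} classified Jenkins-Strebel rays up to asymptoticity.

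For minimal foliations, the main information drawn from the ray in moduli space is unique ergodicity. It holds if the ray does not diverge, by Masur's criterion \cite{Mas92}, and the converse is false \cite{CM}. Cheung and Eskin \cite{CE} and Trevi\~no \cite{Tre} found weaker sufficient conditions, such as the divergence of the integral of the squared flat systole. Chaika and Trevi\~no \cite{CT} showed that the logarithm law for the flat systole is sufficient, whereas the logarithm law for the Teichm\"uller distance is not. All these hypotheses are unaffected if the flat metric at time $t$ is changed by a $(1+o(1))$-bi-Lipschitz map. It is natural to ask whether some condition of this kind characterizes unique ergodicity. We prove that none does.

Let $\Gamma_N$ be the subgroup of the mapping class group generated by the $N$-th powers of all Dehn twists. Every subgroup of finite index contains some $\Gamma_N$. We say that $q$, $q'$ are \emph{asymptotic modulo $\Gamma_N$} if
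\[
\lim_{t\to\infty}\ \inf_{\Psi\in\Gamma_N}d_{T(S)}\bigl(\Psi\, r_q(t),r_{q'}(t)\bigr)=0.
\]
We say that they are \emph{flatly asymptotic modulo $\Gamma_N$} if for all large $t$ there is a piecewise smooth homeomorphism $f_t$ from $q_t$ to $q'_t$ whose mapping class lies in $\Gamma_N$, which matches the critical points, and which satisfies
\[
\lim_{t\to\infty}\ \operatorname*{ess\,sup}\ \min_{\pm}\|Df_t\pm \mathrm{Id}\|=0
\]
in natural coordinates. The second condition implies the first. It makes the flat metrics $(1+o(1))$-bi-Lipschitz, and it also matches the horizontal and vertical directions in the limit.

We can now state the main theorem.

\begin{thm}\label{flat}
Let $\xi\geq3$ and $N\geq1$. There are unit norm quadratic differentials $q^1,\dots,q^{\xi-1}$ in the principal stratum, without vertical saddle connections, which are pairwise flatly asymptotic modulo $\Gamma_N$ and satisfy $\nu(q^k)=k$.
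\end{thm}

If we compare only the Riemann surfaces, then even the ergodicity of the given transverse measure is not determined.

\begin{thm}\label{conf}
Let $\xi\geq2$ and $N\geq1$. There are unit norm quadratic differentials $q^1,\dots,q^{\xi}$ in the principal stratum, without vertical saddle connections, which are pairwise asymptotic modulo $\Gamma_N$ and satisfy $\nu(q^k)=k$. Moreover, all $k$ ergodic measures occur with positive weight in the transverse measure $|dx|$ of $q^k$.
\end{thm}

\begin{cor}\label{cor}
For every $g\geq3$, there are translation surfaces $\omega^1,\dots,\omega^{g-1}$ of genus $g$ such that the vertical flow of $\omega^k$ is minimal with exactly $k$ ergodic probability measures, and any two of $\omega^1_t,\dots,\omega^{g-1}_t$ are related by homeomorphisms whose derivatives tend uniformly to the identity as $t\to\infty$.
\end{cor}

\begin{rem}
Both theorems apply to all closed surfaces of genus at least two, and to every finite cover of moduli space. By \cite{Iva} and \cite{LM}, the group $\Gamma_N$ cannot be replaced by the trivial group. We do not decide whether flat asymptoticity preserves unique ergodicity when $\xi=2$, or for translation surfaces of genus two.
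\end{rem}

The theorems follow from Proposition \ref{real}, which realizes slowly varying Markov chains on $\xi$ states by Teichm\"uller rays. The states are flat cylinders, and the probabilities are their areas. The proposition identifies the transverse measures, and it specifies data of the chain which determine the conformal and the flat geometry up to $o(1)$.

Sequences of curves with large twists were used to build non-uniquely ergodic laminations in \cite{Gab}, \cite{LLR} and \cite{BLMR}, and our construction belongs to this family; see also \cite{BCH}. The description of invariant measures by products of stochastic matrices is familiar from Bratteli diagrams \cite{BKMS}. Our treatment of long necks follows the idea of \cite{FM} and \cite{Ama}. The additional point here is the synchronization, with vanishing error, of rays with different foliations.

\section{Preliminaries}
Curves are simple, closed, essential and non-peripheral, and are taken up to isotopy. We write $a\sim b$ if $a/b\to1$. Constants in $O(\cdot)$ depend only on $S$ and $N$, except that in limiting arguments they may depend on the chosen sequence.

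\subsection{Measured foliations and quadratic differentials}
We identify measured foliations with measured laminations, and denote the intersection number by $i(\cdot,\cdot)$. A measured foliation $F$ is \emph{arational} if $i(F,\gamma)>0$ for every curve $\gamma$. In this case
\[
\mathcal K(F)=\{G\mid i(F,G)=0\}
\]
is the cone of transverse measures on the underlying foliation. It is a simplicial cone spanned by the ergodic measures.

Suppose that $H$ is arational and $i(F,H)>0$. Then $G\mapsto i(F,G)+i(H,G)$ is positive for $G\neq0$, hence proper. By \cite{GM}, there is a quadratic differential of norm $i(F,H)$ whose vertical foliation, with measure $|dx|$, is $F$ and whose horizontal foliation, with measure $|dy|$, is $H$.

The \emph{critical points} of a differential are its zeros and the punctures. It lies in the \emph{principal stratum} if the zeros are simple and the punctures are simple poles. If such a differential has no vertical saddle connection, then its vertical foliation is minimal and arational.

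\subsection{Twisting numbers}
Suppose that $G$ and $G'$ cross a curve $\gamma$. Their signed twisting number $\tw_\gamma(G,G')$ is the algebraic intersection number of two lifted leaves which cross the annular cover of $\gamma$. It depends only on the supports. Up to a bounded error, it is independent of the leaves, antisymmetric, and additive in triples, and it increases by $k$ when the $k$-th power of the Dehn twist $T_\gamma$ is applied to $G'$. We refer to \cite[\S3]{Min} and \cite[\S2.4]{MM}.

Let $P$ be a pants decomposition and $\gamma\in P$. An \emph{elementary move} replaces $\gamma$ by a curve $\beta$ which is disjoint from the other curves of $P$, and for which $m=i(\beta,\gamma)$ is $1$ in a one-holed torus or $2$ in a four-holed sphere. We set
\[
B_\gamma(G)=\frac12\sum_{\Pi}\max\{i(G,\delta)\mid \delta\subset\partial\Pi,\ \delta\neq\gamma\}.
\]
The sum is over the one or two pairs of pants of $P$ adjacent to $\gamma$, and a puncture contributes $0$ to the maximum.

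\begin{lemma}\label{dual}
If $i(G,\gamma)=0$, then $i(G,\beta)/m$ is the sum of $B_\gamma(G)$ and the weight of $\gamma$ in $G$. Otherwise,
\[
\frac{i(G,\beta)}m=B_\gamma(G)+\bigl(|\tw_\gamma(G,\beta)|+O(1)\bigr)\,i(G,\gamma).
\]
In particular, if $i(G,\gamma)>0$ and $i(G,\beta)\le i(G,\gamma)$, then $\tw_\gamma(G,\beta)=O(1)$.
\end{lemma}

\begin{proof}
Let $i(G,\gamma)=0$. If $m=2$, consider an adjacent pair of pants whose other boundary curves have intersection numbers $a\geq b$ with $G$. The arcs of $G$ joining these two curves have weight $b$ and cross $\beta$ once. The remaining arcs have weight $(a-b)/2$ and cross $\beta$ twice. The total is $a$. If $m=1$ and the boundary of the torus has intersection number $a$, the arcs have weight $a/2$ and cross $\beta$ once. This proves the first assertion.

In general, let $x=i(G,\gamma)$ and $\tau$ be the Dehn-Thurston coordinates of $G$ at $\gamma$, normalized so that $\beta$ has bounded twist and $T_\gamma$ adds $x$ to $\tau$. In standard position each strand turns $\tau/x+O(1)$ times around $\gamma$. Hence $|\tau|/x=|\tw_\gamma(G,\beta)|+O(1)$. Replace $x$ by $0$ and keep all other coordinates. The resulting foliation contains $\gamma$ with weight $|\tau|$. Since $i(\cdot,\beta)$ is Lipschitz in these coordinates \cite{LS}, it changes by $O(x)$, and the first assertion gives the formula. The constants are uniform because there are finitely many triples $(P,\gamma,\beta)$ up to homeomorphism.
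\end{proof}

The next lemma is standard; see \cite[\S4]{Raf} and \cite[\S5]{CRS}.

\begin{lemma}\label{cyl}
Let $q$ have vertical foliation $F$ and horizontal foliation $H$. Suppose that $x=i(F,\gamma)$ and $y=i(H,\gamma)$ are positive, and that $\tau=\tw_\gamma(H,F)$ exceeds a universal constant. Then $\gamma$ is the core of a maximal flat cylinder $C_\gamma$ of area $(\tau+O(1))xy$. With a suitable sign convention for twisting, fixed from now on, its core has holonomy $\pm(x+iy)$.
\end{lemma}

\begin{proof}
Consider a vertical and a horizontal leaf crossing the annular cover. By the Gauss-Bonnet formula, they meet a bounded number of times outside the (possibly degenerate) maximal flat cylinder. Thus they meet $\tau+O(1)$ times inside it. Integrating this number against the two transverse measures gives the area. The sign of the intersections determines the sign of the slope of the core.
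\end{proof}

\subsection{Flat pairs of pants}
A quadratic differential on the sphere, holomorphic off three labeled punctures and with at most double poles there, is determined by the three coefficients of order $-2$. Thus for $h=(h_1,h_2,h_3)\in\mathbb C^3$ there is exactly one such differential $\Pi(h)$ whose $k$-th puncture is a half-infinite cylinder with holonomy $\pm h_k$ if $h_k\ne0$, and is at most a simple pole if $h_k=0$. We call the nonzero $h_k$ and the four numbers $h_1\pm h_2\pm h_3$ its \emph{periods}. Dividing the natural coordinate by $h_k$, we identify the maximal cylinder at the $k$-th puncture with $\{\im\zeta>0\}/\mathbb Z$.

\begin{lemma}\label{pants}
Suppose that all periods of $\Pi(h)$ are nonzero.
\begin{enumerate}
\item The zeros are simple, and the punctures with $h_k=0$ are simple poles. If no period is purely imaginary, each vertical leaf leaving a zero or a simple pole runs out along a half-infinite cylinder without meeting another such point.
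\item Let $\varepsilon$ be small. Suppose that $h'$ has the same zero entries as $h$, and that corresponding periods satisfy $|p'-p|\le\varepsilon|p|$. Then there is a piecewise affine homeomorphism $f:\Pi(h)\to\Pi(h')$, respecting zeros and labeled punctures, with derivative $\pm\mathrm{Id}+O(\varepsilon)$. On each cylinder, for $\im\zeta\geq1/20$,
\[
\im f(\zeta)=(1+O(\varepsilon))\im\zeta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a unit vector $\theta$ which is parallel to no period, and put $\Lambda(z)=\im(z\bar\theta)$. Choose signs and order so that $\Lambda(h_1)\geq\Lambda(h_2)\geq\Lambda(h_3)\geq0$. We form a planar graph whose edges carry vectors.

If $\Lambda(h_1)<\Lambda(h_2+h_3)$, take two vertices joined by three edges, with vectors $(h_1+h_2+h_3)/2-h_k$. Otherwise, take two loops with vectors $h_2$, $h_3$, joined by an edge with vector $(h_1-h_2-h_3)/2$, and omit any loop whose vector is zero. Every edge vector $e$ is a period or half of one, and $\Lambda(e)>0$.

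Assign to each edge the strip $[0,1]e+\mathbb R\theta$, and glue the boundary half-lines of the strips in the cyclic order at each vertex. A trivalent vertex has angle $3\pi$, and a univalent vertex has angle $\pi$. The half-strips along a face form a cylindrical end whose holonomy is the sum of their edge vectors, namely $h_k$. By uniqueness, this surface is $\Pi(h)$. This proves (1), where we take $\theta=i$ for the last assertion.

For (2), choose $\theta$ whose angle with the line of each period is bounded below by a universal constant. The same graph then serves for $h'$. On each strip, use the linear map $e\mapsto e'$, $\theta\mapsto\theta$. These maps fit together and have derivative $\mathrm{Id}+O(\varepsilon)$. In the coordinate $\zeta$, an end is the region above a periodic polygonal line of length $O(1)$ per period, and its maximal cylinder is the part above the highest vertex. Since $f$ matches the vertices, $\im f(\zeta)=\im\zeta+O(\varepsilon)(1+\im\zeta)$.
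\end{proof}

\subsection{Transfer schemes}
Let $I$ be a set of $\xi$ \emph{labels}. We write $\mathbf e_w$ for the basis vectors of $\mathbb R^I$ and $|\cdot|$ for the $\ell^1$-norm. A \emph{scheme} is a sequence $A=(A_s)_{s\geq0}$ of probability vectors with positive entries such that
\[
A_s=A_{s-1}+\phi_s(\mathbf e_{u_s}-\mathbf e_{v_s}),\qquad
\frac{\phi_s}{\min\{A_s(u_s),A_s(v_s)\}}\to0,
\]
where $\phi_s>0$, $u_s\neq v_s$, and every label occurs in infinitely many pairs $(u_s,v_s)$. The sequence of these pairs is the \emph{pattern}. We set
\[
\epsilon_s=\frac{\phi_s}{\sqrt{A_s(u_s)A_s(v_s)}}.
\]

Read backwards, step $s$ moves the fraction $\phi_s/A_s(u_s)$ of the mass at $u_s$ to $v_s$. This defines the stochastic linear map
\[
R_sp=p+\frac{\phi_s}{A_s(u_s)}\,p(u_s)(\mathbf e_{v_s}-\mathbf e_{u_s}).
\]
A \emph{solution} is a sequence of nonnegative vectors $p_s$ with $p_{s-1}=R_sp_s$. The solutions form a cone $\mathcal C(A)$, which contains $A$ and does not change if we delete finitely many initial steps. Since $R_s$ does not increase the norm, two solutions coincide if their difference tends to zero along a subsequence.

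\section{Proof of Theorems}
We deduce both theorems from the following statement.

\begin{prop}\label{real}
Let $\xi\geq2$ and $N\geq1$, and take finitely many schemes with a common pattern. To each of these schemes $A$ we can assign a unit norm differential $q_A$ in the principal stratum, without vertical saddle connections, so that the following hold.
\begin{enumerate}
\item The cone of transverse measures on the vertical foliation of $q_A$ is linearly isomorphic to $\mathcal C(A)$, and $|dx|$ corresponds to $A$.
\item If $\epsilon'_s\sim\epsilon_s$, then $q_A$ and $q_{A'}$ are asymptotic modulo $\Gamma_N$.
\item If $\phi'_s\sim\phi_s$ and $A'_s(w)\sim A_s(w)$ for all $w\in I$, then $q_A$ and $q_{A'}$ are flatly asymptotic modulo $\Gamma_N$.
\end{enumerate}
\end{prop}

The proof occupies \S\S\ref{path}--\ref{flatcomp}. We fix a sufficiently small $\eta>0$, depending only on $S$ and $N$. After deleting initial steps, we have $\phi_s\le\frac\eta2\min\{A_s(u_s),A_s(v_s)\}$ for all $s$ in all the schemes.

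\subsection{A sequence of pants decompositions}\label{path}
Label the curves of a pants decomposition $P^0_0$ by $I$. In an elementary move, the new curve inherits the label of the old one. We build a sequence $P_0^0,P_1^0,\dots$ in stages, using only the pattern.

In stage $s$, we first make \emph{auxiliary} moves until the curves labeled $u_s$ and $v_s$ lie on a common pair of pants. This is possible because a suitable move on the first edge of a shortest path joining them in the dual graph shortens that path. We then make a move with label $v_s$, followed by a move with label $u_s$. If these last two moves have numbers $j$ and $j+1$, we call the pair $(j,j+1)$ \emph{linked}. We let $2\kappa_s\in\{1,2\}$ be the number of pairs of pants of $P^0_j$ adjacent to both labels.

Let move $j$ replace $\alpha_j^0$ by $\beta_j^0$, and put $m_j=i(\alpha_j^0,\beta_j^0)$. For each scheme we will choose integers $k_j$ and set
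\[
\Phi_0=\mathrm{id},\qquad \Phi_j=\Phi_{j-1}T_{\alpha_j^0}^{Nk_j}\in\Gamma_N,\qquad
(P_j,\alpha_j,\beta_j)=\Phi_j(P_j^0,\alpha_j^0,\beta_j^0).
\]
Note that $\Phi_j$ also maps $P^0_{j-1}$ to $P_{j-1}$. Every label moves infinitely often, so every $\beta_b$ equals $\alpha_d$, where $d$ is the next move with the same label.

We attach a number $A_\gamma$ to each curve of the sequence. On $P_0$ these are the entries of $A_0$. An auxiliary move keeps the number, the first move of the linked pair of stage $s$ subtracts $\phi_s$, and the second adds $\phi_s$. Thus the numbers at the end of stage $s$ are the entries of $A_s$. For times $t_j$ to be specified, put
\[
Q_j=\max\{A_{\alpha_j},A_{\beta_j}\},\qquad X_j=\sqrt{m_jQ_j}\,e^{-t_j},\qquad Y_j=\sqrt{m_jQ_j}\,e^{t_j}.
\]
Both $A_{\alpha_j}$ and $A_{\beta_j}$ are at least $Q_j/2$, and both are asymptotic to $Q_j$. Our aim is to give $\alpha_j$ horizontal length about $X_j$, and $\beta_j$ vertical length about $Y_j$.

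Fix an arational measured foliation $H$. Write $y(\gamma)=i(H,\gamma)$ and $Y_0=\max_{\gamma\in P_0}y(\gamma)$. We choose the times in order. If $(j-1,j)$ is the linked pair of stage $s$, we define $t_j$ by
\begin{equation}\label{link}
\kappa_sY_{j-1}X_j=\phi_s.
\end{equation}
Then $Y_{j-1}/Y_j\le2\phi_s/Q_j$ and $X_j/X_{j-1}\le2\phi_s/Q_{j-1}$. These ratios are at most $\eta$ and tend to zero. For every other $j$, we take one time $t_j$ for all the schemes, so large that both ratios are at most $\eta2^{-j}$ in each scheme (for $j=1$, only the first ratio is defined). Linked pairs do not overlap, so
\begin{equation}\label{sep}
Y_k/Y_j\le\eta2^{-j},\qquad X_j/X_k\le\eta2^{-j}\qquad\text{if $k<j$ and $(k,j)$ is not linked}.
\end{equation}
The product of the two consecutive ratios is $e^{-2(t_j-t_{j-1})}$, so $t_j-t_{j-1}\to\infty$. For a linked pair, \eqref{link} gives $e^{t_{j-1}-t_j}\sim\epsilon_s/(\kappa_s\sqrt{m_{j-1}m_j})$. Therefore
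\begin{equation}\label{times}
\epsilon'_s\sim\epsilon_s\quad\text{implies}\quad t'_j-t_j\to0.
\end{equation}

\begin{lemma}\label{choice}
We can choose the integers $k_j$ so that $Y_j/2\le y(\beta_j)\le Y_j$, the number $\tau_j=\tw_{\alpha_j}(H,\beta_j)$ is at least $2^j/(10\eta)$, and
\[
y(\beta_j)=Y_j(1+O(2^{-j})),\qquad \tau_j\,y(\alpha_j)X_j=A_{\alpha_j}(1+O(2^{-j})).
\]
\end{lemma}

\begin{proof}
Suppose that the earlier choices are made. Linked moves have different labels, so \eqref{sep} gives $y(\alpha_j)\le\eta2^{-j}Y_j$. Also $B_{\alpha_j}(H)\le Y_{j-1}\le\eta Y_j$. By Lemma \ref{dual},
\begin{equation}\label{yrec}
y(\beta_j)/m_j=B_{\alpha_j}(H)+(|\tau_j|+O(1))\,y(\alpha_j).
\end{equation}
As a function of $k_j$, the number $\tau_j$ is $Nk_j$ plus a constant, up to a bounded error. When $\tau_j=O(1)$, we have $y(\beta_j)<Y_j$. As $k_j$ increases, $y(\beta_j)$ tends to infinity in steps of size $O(y(\alpha_j))$. Take the largest $k_j$ with $y(\beta_j)\le Y_j$. Then $y(\beta_j)=Y_j(1-O(\eta2^{-j}))$, and \eqref{yrec} gives the lower bound for $\tau_j$.

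If $(j-1,j)$ is not linked, then $B_{\alpha_j}(H)=O(2^{-j}Y_j)$ and $Q_j=A_{\alpha_j}$. If it is the linked pair of stage $s$, then $B_{\alpha_j}(H)=\kappa_sY_{j-1}+O(2^{-j}Y_j)$ and $Q_j=A_{\alpha_j}+\phi_s$. In both cases we multiply \eqref{yrec} by $X_j$. The last assertion follows from $X_jY_j=m_jQ_j$ and \eqref{link}.
\end{proof}

\subsection{The differential and its transverse measures}
For a measured foliation $G$, we define its \emph{densities} by $\rho(\alpha_j)=i(G,\alpha_j)/X_j$. Let $\gamma=\beta_b=\alpha_d$, and suppose that
\begin{equation}\label{star}
i(G,\gamma)>0,\qquad \tw_\gamma(G,\beta_d)=O(1).
\end{equation}
Since $y(\alpha_b)\le y(\gamma)$, Lemma \ref{dual} gives $\tw_\gamma(H,\alpha_b)=O(1)$. Hence both $\tw_\gamma(H,G)$ and $\tw_\gamma(\alpha_b,G)$ equal $\tau_d+O(1)$. Applying Lemma \ref{dual} in $P_b$, we get
\begin{equation}\label{xrec}
i(G,\alpha_b)/m_b=B_\gamma(G)+(\tau_d+O(1))\,i(G,\gamma).
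\end{equation}

We multiply this by $Y_b$. By Lemma \ref{choice}, the last term becomes $A_\gamma\rho(\gamma)(1+O(2^{-b}))$. If $\alpha_k\in P_b$ and $(b,k)$ is not linked, then $Y_bX_k=O(2^{-b})\min\{Q_b,Q_k\}$ by \eqref{sep}. If $(b,b+1)$ is linked, then $\alpha_{b+1}$ contributes $\phi_s\rho(\alpha_{b+1})$ by \eqref{link}. The difference $Q_b-A_{\beta_b}$ is $\phi_s$ in the linked case and is $0$ otherwise. We conclude that
\begin{equation}\label{rec}
\begin{split}
Q_b\,\rho(\alpha_b)={}&A_{\beta_b}\,\rho(\beta_b)+(Q_b-A_{\beta_b})\,\rho(\alpha_{b+1})\\
&+O(2^{-b})\sum_{\delta\in P_b}\min\{Q_b,A_\delta\}\,\rho(\delta).
\end{split}
\end{equation}

We use \eqref{rec} in two ways. First, it expresses $\rho(\alpha_b)$ as a convex combination with a small error. Thus $D_b=\max_{\delta\in P_b}|\rho(\delta)-1|$ satisfies
\begin{equation}\label{sup}
D_{b-1}\le D_b+O(2^{-b})(1+D_b).
\end{equation}
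Second, let $p_s(G)\in\mathbb R^I$ have the entries $A_\delta\rho(\delta)$, where $\delta$ runs through the decomposition at the end of stage $s$. Ignoring errors and going backwards through stage $s$, the $u_s$-entry loses $\phi_s$ times its density, the $v_s$-entry gains the same amount, and auxiliary moves change nothing. The moves of this stage have numbers at least $s$, so
\begin{equation}\label{mass}
|p_{s-1}(G)-R_sp_s(G)|=O(2^{-s})\,|p_s(G)|.
\end{equation}

\begin{lemma}\label{limit}
Let $p\in\mathcal C(A)$ have positive entries and $|p_s|=1$. Let $P_J$ be the decomposition at the end of stage $k$, and put
\[
G_k=\sum_{\gamma\in P_J}\frac{p_k(\gamma)}{y(\gamma)}\,\gamma,
\]
where $p_k(\gamma)$ is the entry at the label of $\gamma$. A subsequence of $G_k$ converges to a measured foliation $G$ such that
\[
i(G,H)=1,\qquad |p_s(G)-p_s|\to0,\qquad i(G,\beta_j)\le i(G,\alpha_j)\ \text{ for all } j.
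\]
If $p=A$, then $i(G,\alpha_j)=X_j(1+O(2^{-j}))$.
\end{lemma}

\begin{proof}
We claim that $i(G_k,\alpha_b)$ is positive and at least $i(G_k,\beta_b)$ for $b\le J$. This is clear if $\beta_b\in P_J$. Otherwise $\beta_b=\alpha_d$ with $b<d\le J$. The claim for $d$ gives \eqref{star} by Lemma \ref{dual}, and then \eqref{xrec} gives the claim for $b$. So the claim follows by downward induction.

For $\gamma\in P_J$, redefine the density of $G_k$ to be $\rho(\gamma)=p_k(\gamma)/A_\gamma$. Then \eqref{rec} holds for all $b\le J$. Indeed, if $\gamma=\beta_b\in P_J$, the last term of \eqref{xrec} is replaced by the weight of $\gamma$, and $Y_b$ times this weight is $A_\gamma\rho(\gamma)(1+O(2^{-b}))$. The curves of $P_J$ contribute nothing to the terms $B_{\beta_b}(G_k)$. Finally, $\alpha_{b+1}\notin P_J$ when $(b,b+1)$ is linked, because $J$ ends a stage.

Iterating \eqref{mass} gives $|p_s(G_k)-p_s|=O(2^{-s})$ for $s\le k$. If $p=A$, then $D_J=0$, and \eqref{sup} gives $D_j=O(2^{-j})$ for $j\le J$. These estimates are uniform in $k$. For large $k$, the first one bounds $i(G_k,\alpha_1)$, and $i(G_k,H)=1$. Hence the $G_k$ lie in a compact set, and we pass to a limit.
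\end{proof}

Let $F$ be the foliation given by Lemma \ref{limit} for $p=A$, and write $x(\gamma)=i(F,\gamma)$. We define $q=q_A$ to be the differential with vertical foliation $F$ and horizontal foliation $H$. It has unit norm.

The number $x(\alpha_j)$ is positive for large $j$, hence for all $j$ because $x(\beta_j)\le x(\alpha_j)$. Thus $F$ satisfies \eqref{star}. Let $\gamma=\beta_b=\alpha_d$. By Lemmas \ref{cyl}, \ref{choice} and \ref{limit}, it is the core of a flat cylinder $C_\gamma$, and as $b\to\infty$,
\begin{equation}\label{data}
x(\gamma)\sim X_d\to0,\qquad y(\gamma)\sim Y_b\to\infty,\qquad \area C_\gamma\sim A_\gamma .
\end{equation}
In $q_t$, the holonomy and the modulus of this cylinder are
\begin{equation}\label{mod}
h_\gamma=e^tx(\gamma)+ie^{-t}y(\gamma),\qquad
M_\gamma=\frac{\area C_\gamma}{|h_\gamma|^2}\sim\frac1{m_be^{2(t_b-t)}+m_de^{2(t-t_d)}},
\end{equation}
uniformly in $t$.

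For large $j$, cut $q_t$ along the cores of the cylinders of $P_j$, and extend each boundary circle to a half-infinite cylinder. We obtain flat pairs of pants. Each period is a sum of at most three terms $\pm h_\gamma$. The terms cannot all cancel formally, since $S$ is not a once-punctured torus. For distinct curves of $P_j$, the values of $x$ differ by a factor of at least $1/(2\eta)$, and so do the values of $y$. Therefore:
\begin{equation}\label{dom}
\parbox{0.8\textwidth}{After formal cancellation, the real part of each period is comparable to the largest real part of its terms. The same holds for imaginary parts.}
\end{equation}
By Lemma \ref{pants}(1), $q$ lies in the principal stratum, and any vertical saddle connection must cross a cylinder of $P_j$. A vertical crossing of $C_\gamma$ in $q$ has length $(\tau_d+O(1))y(\gamma)$, which tends to infinity with $j$. Hence there is no vertical saddle connection, and $F$ is arational.

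\begin{proof}[Proof of Proposition \ref{real}(1)]
Every nonzero $\mu\in\mathcal K(F)$ has the same support as $F$, so it satisfies \eqref{star} and \eqref{mass}. It follows that $|p_s(\mu)|$ has a positive finite limit, and that
\[
\bar p_s(\mu)=\lim_{k\to\infty}R_{s+1}\cdots R_k\,p_k(\mu)
\]
is the unique solution with $|\bar p_s(\mu)-p_s(\mu)|\to0$. The map $\bar p:\mathcal K(F)\to\mathcal C(A)$ is linear and sends $F$ to $A$.

Let $p$ and $G$ be as in Lemma \ref{limit}. Since $i(G_k,F)\le\max_{\gamma\in P_J}x(\gamma)/y(\gamma)\to0$, we have $G\in\mathcal K(F)$, and $\bar p(G)=p$. The image of $\bar p$ is a finitely generated cone, hence closed. Any solution $p$ is the limit of the positive solutions $p+\varepsilon A$. So $\bar p$ is surjective.

For injectivity, we show that non-proportional ergodic measures $\mu_1,\mu_2$ satisfy
\begin{equation}\label{disj}
\min\{p_s(\mu_1)(w),\,p_s(\mu_2)(w)\}\to0\qquad\text{for each }w\in I.
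\end{equation}
This suffices, because the norms of these vectors are bounded below, so \eqref{disj} makes the images of the ergodic measures linearly independent.

Let $\hat\mu_k$ be the finite measure on $q$ which is locally the product of $\mu_k$ and vertical length. If $\gamma$ has label $w$ at the end of stage $s$, then \eqref{data} gives
\[
\hat\mu_k(C_\gamma)=i(\mu_k,\gamma)\,\frac{\area C_\gamma}{x(\gamma)}\sim p_s(\mu_k)(w).
\]
Choose a continuous function $\psi$ on the compactified surface whose means for $\hat\mu_1$ and $\hat\mu_2$ differ. Let $\psi_L$ be its average over the centered vertical segment of length $L$. By the ergodic theorem, $\psi_L$ converges in $\hat\mu_k$-measure to the corresponding mean.

A vertical segment of length $y(\gamma)$ in $C_\gamma$ meets each horizontal crossing arc of $C_\gamma$ once, and these arcs have length at most $1/y(\gamma)\to0$. Hence $\psi_{y(\gamma)}$ has oscillation $o(1)$ on the set of midpoints of such segments. This set takes up the fraction $1-O(1/\tau_d)$ of every vertical crossing. If both $\hat\mu_1(C_\gamma)$ and $\hat\mu_2(C_\gamma)$ were bounded below along a subsequence, the two means would therefore be equal. This proves \eqref{disj}.
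\end{proof}

\subsection{Comparison of the conformal structures}\label{confcomp}
Assume that $\epsilon'_s\sim\epsilon_s$. We mark the objects belonging to $A'$ by primes. To prove (2) and (3), it suffices to obtain their conclusions along a subsequence of an arbitrary sequence of times $t\to\infty$. We suppress the index of the sequence.

Let $t_j\le t<t_{j+1}$. By \eqref{times} and \eqref{mod}, every $\gamma\in P_j$ has $M_\gamma\geq1/5$ and $M'_\gamma\sim M_\gamma$. Since the gaps between the times tend to infinity, we may assume that one of the following holds.
\begin{itemize}
\item[(I)] All $M_\gamma$ with $\gamma\in P_j$ tend to infinity. In this case we put $k=j$.
\item[(II)] For $k=j$ or $k=j+1$, the difference $t-t_k$ has a finite limit $\sigma$. In this case let $\gamma_0$ be the one of $\alpha_k,\beta_k$ which lies in $P_j$. The moduli of all other curves of $P_j$ tend to infinity.
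\end{itemize}
The class $\Psi=\Phi'_k\Phi_k^{-1}\in\Gamma_N$ carries $P_{k-1},P_k$ to $P'_{k-1},P'_k$. We use it to identify the two surfaces, and we assume that the topological type of this pair of decompositions is constant.

Let $\Delta\subset P_j$ consist of the curves whose moduli tend to infinity. Cut $q_t$ along the cores of their cylinders, and extend to half-infinite cylinders. We call the components \emph{pieces}. They are thrice-punctured spheres, except for one piece $W$ in case (II), which is a once-punctured torus or a four-punctured sphere.

\begin{lemma}\label{W}
In case {\rm (II)}, the pieces $W$ and $W'$ converge to the same point of their Teichm\"uller space, and $1/\Ext_W(\gamma_0)-M_{\gamma_0}\to0$.
\end{lemma}

\begin{proof}
Identify this Teichm\"uller space with the upper half-plane so that the extremal lengths at $z$ are $\Ext(\alpha_k)=m_k/\im z$ and $\Ext(\beta_k)=m_k|z|^2/\im z$. Both $C_{\alpha_k}$ and $C_{\beta_k}$ lie in $W$. By \eqref{mod}, their moduli tend to $e^{-2\sigma}/m_k$ and $e^{2\sigma}/m_k$. Therefore
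\[
e^{-2\sigma}-o(1)\le\im z\le\frac{|z|^2}{\im z}\le e^{-2\sigma}+o(1).
\]
Thus $z\to ie^{-2\sigma}$, and both extremal length bounds become equalities in the limit. The same applies to $W'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real}(2)]
Put $V=\max_{\gamma\in P_j}|h_\gamma|$, and let $\delta=\beta_b=\alpha_d\in\Delta$, so that $b\le j<d$. We have $e^{2t}X_{j+1}\le Y_{j+1}$ and $e^{-2t}Y_j\le X_j$. Since the $X$'s decrease and the $Y$'s increase,
\[
(e^tX_{j+1}+e^{-t}Y_j)(e^tX_d+e^{-t}Y_b)\le2X_dY_d+2X_bY_b=O(A_\delta).
\]
Thus $V|h_\delta|=O(A_\delta)$, that is,
\begin{equation}\label{V}
V/|h_\delta|=O(M_\delta).
\end{equation}

At each puncture of a piece, choose a coordinate $z$ which vanishes there and depends continuously on the conformal structure. On a sphere we take a M\"obius coordinate sending another puncture to $\infty$, and on a torus an affine coordinate. Scale them so that the disks $|z|\le1$ are embedded and disjoint.

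The differential of each piece, divided by $V^2$, stays bounded in the finite-dimensional space of differentials with at most double poles. For a pair of pants, this holds because the holonomies determine it. For $W$, it holds because $W$ stays in a compact set, so that the length of $\gamma_0$ is bounded below on the unit sphere of that space, while $|h_{\gamma_0}|\le V$. Hence, at an end belonging to $\delta$, the differential is
\[
-\bigl(h_\delta^2+O(V^2|z|)\bigr)\frac{dz^2}{(2\pi z)^2}\qquad(|z|\le1).
\]
Integrating its square root, we see that the maximal half-infinite cylinder contains a punctured disk of radius comparable to $|h_\delta|^2/V^2$.

The function $\chi=e^{2\pi i\zeta}$ maps this cylinder onto the punctured unit disk. As a function of $\chi$, the coordinate $z$ is univalent and omits a point of bounded absolute value (on the torus we lift to the plane). By Koebe's theorems, $z=a\chi(1+O(|\chi|))$ for $|\chi|\le1/2$, with $a=O(1)$. By the Schwarz lemma and \eqref{V}, $1/|a|=O(M_\delta^2)$.

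Consider the half-neck $\{|z|\le1\}\setminus\{|\chi|<e^{-\pi M_\delta}\}$, which extends to the middle circle of $C_\delta$. On the band $e^{-\pi M_\delta}\le|\chi|\le e^{1-\pi M_\delta}$, interpolate between $\log(a\chi)$ and $\log z$. This gives a $(1+o(1))$-quasiconformal map of the half-neck onto a round annulus of modulus $M_\delta/2+O(\log M_\delta)$. It equals $z$ on the outer boundary and $a\chi$ on the inner boundary. The two half-necks of $\delta$ are glued by a rotation. So their union is identified, with dilatation $1+o(1)$, with a Euclidean cylinder of modulus $M_\delta(1+o(1))$. The same holds for $q'_t$.

By Lemma \ref{W}, corresponding pieces have the same limit. Hence there are $(1+o(1))$-quasiconformal maps between the complements of their coordinate disks, in the class of $\Psi$, which are the identity in $z$ on the boundary circles. We extend them across the necks by affine maps of the Euclidean cylinders. The boundary values prescribe each shear modulo one turn. We can therefore choose shears of at most $N$ turns so that the resulting map differs from $\Psi$ by powers of the $T_\delta^N$. Since $M'_\delta\sim M_\delta\to\infty$, its dilatation tends to $1$.
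\end{proof}

\subsection{Comparison of the flat structures}\label{flatcomp}
\begin{proof}[Proof of Proposition \ref{real}(3)]
The hypothesis implies $\epsilon'_s\sim\epsilon_s$, so we keep the setting of \S\ref{confcomp}. By \eqref{times}, we now also have $X'_j\sim X_j$ and $Y'_j\sim Y_j$. By \eqref{data} and \eqref{dom}, corresponding periods of the pairs of pants of $P_j$ and $P'_j$ at time $t$ satisfy $|p'-p|=o(|p|)$. Lemma \ref{pants}(2) gives maps between these pairs of pants with derivative $\pm\mathrm{Id}+o(1)$. It remains to join them in the cylinders.

Let $\gamma\in P_j$ and $M=M_\gamma$. Write $C_\gamma=\{0<\im\zeta<M\}/\mathbb Z$, and do the same for $C'_\gamma$. Since $h'_\gamma\sim h_\gamma$, we may estimate derivatives in these coordinates. The maps $f_1$ and $f_2$ coming from the bottom and the top both send the middle third of $C_\gamma$ into $C'_\gamma$. Their lifts to the plane satisfy
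\[
f_1(\zeta)=\zeta+c_1+o(M),\qquad f_2(\zeta)=\zeta+c_2+o(M)
\]
there, with $c_1,c_2$ real. Put $c=c_2-c_1$. We use $f_1$ on the bottom third, $f_2$ on the top third, and
\[
f=f_1+\Bigl(\frac{3\im\zeta}M-1\Bigr)(f_2-f_1)
\]
on the middle third. Then $Df=\mathrm{Id}+o(1)+O(|c|/M)$. If $c=o(M)$ for every cylinder, the glued map is a homeomorphism with the required derivative.

Changing a lift by an integer changes the homotopy class of the glued map by the corresponding power of $T_\gamma$. First choose the lifts so that the class is $\Psi$. For $\gamma\in\Delta$, change $c$ by a multiple of $N$ so that $|c|\le N=o(M)$. The class remains in $\Gamma_N$. This completes case (I).

In case (II), we must show that $c\to0$ for $\gamma=\gamma_0$. For $\im z>-M$, let $W^z$ be obtained from $W$ by shearing $C_\gamma$ by $\operatorname{Re}z$ and adding $\im z$ to its height. After the shear by $c$, the two constants $c_1,c_2$ become equal. The interpolation above then gives a $(1+o(1))$-quasiconformal map $W^c\to W'$ respecting the markings. By Lemma \ref{W}, $W^c$ and $W$ have the same limit.

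Let $\Theta(z)$ be the position of $W^z$ in the upper half-plane, normalized so that the imaginary part is $1/\Ext(\gamma)$. Then $\Theta$ is holomorphic and $\Theta(z+1)=\Theta(z)+1$. The function
\[
E(z)=\Theta(z)-z-iM
\]
has period $1$. It has nonnegative imaginary part, since $W^z$ contains a cylinder of modulus $M+\im z$. Moreover $\im E(0)\to0$ by Lemma \ref{W}. As $M\geq1/5$, the Schwarz-Pick lemma gives $E(z)-E(0)\to0$ uniformly on $[0,1]$, hence on $\mathbb R$. Thus $c=\Theta(c)-\Theta(0)+o(1)\to0$.
\end{proof}

\subsection{The choice of schemes}
Our schemes are divided into consecutive finite blocks of steps, called \emph{rounds}, which are numbered by all sufficiently large integers $l$. Let $\mathcal R_l$ be the composition of the maps $R_s$ of round $l$. It carries a solution from the end of the round to its beginning. There is a distinguished label $0$, and possibly a second distinguished label $*$. We call the remaining labels \emph{ordinary}.

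\begin{lemma}\label{count}
Suppose that there are numbers $\lambda_l(w)\in[0,1]$ such that, uniformly for probability vectors $p$ and ordinary labels $w$,
\[
(\mathcal R_lp)(w)=(1-\lambda_l(w))\,p(w)+O(l^{-2}+p(*)),\qquad (\mathcal R_lp)(*)=O(l^{-2}).
\]
The terms involving $*$ are omitted if there is no such label. Let $K$ consist of $0$ and the ordinary labels $w$ with $\sum_l\lambda_l(w)<\infty$. Then taking the limit along the ends of rounds is an isomorphism from $\mathcal C(A)$ onto $\mathbb R_{\geq0}^K$.
\end{lemma}

\begin{proof}
Let $p^l$ be the value of a solution of mass one at the end of round $l$. Then $p^l(*)=O(l^{-2})$, and for ordinary $w$ and all $l'>l$,
\begin{equation}\label{prod}
p^l(w)=p^{l'}(w)\prod_{l<j\le l'}(1-\lambda_j(w))+O(1/l).
\end{equation}
Hence $p^l(w)$ tends to zero if $w\notin K$, and converges if $w\in K$. The entry $p^l(0)$ converges by conservation of mass. The limit determines the solution.

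Conversely, place a probability vector supported on $K$ at the end of round $l'$, and apply the maps $R_s$. The estimate \eqref{prod} still holds. Letting $l'\to\infty$ along a subsequence, we obtain a solution with the prescribed limit.
\end{proof}

We begin with the simpler family. In it, the size of an ordinary weight changes the number of measures but does not affect the asymptotics of $\epsilon_s$.

\begin{proof}[Proof of Theorem \ref{conf}]
Let $I=\{0,1,\dots,\xi-1\}$ and $1\le k\le\xi$. In round $l$, for $w=1,\dots,\xi-1$ in turn, we transfer mass from $0$ to $w$ and then from $w$ to $0$, as follows.
\[
\begin{array}{c|c|c|c}
 &\text{weight of $w$ before the round}&0\to w&w\to0\\ \hline
w<k&1+2\sum_{j\geq l}j^{-2}\sim1&l^{-2}&3l^{-2}\\
w\geq k&2\sum_{j\geq l}j^{-3}\sim l^{-2}&l^{-3}&3l^{-3}
\end{array}
\]
The label $0$ holds the rest of a total mass $k$, so its weight tends to $1$. Dividing everything by $k$ gives a scheme, whose pattern does not depend on $k$.

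In both rows, the two values of $\epsilon_s$ are asymptotic to $l^{-2}$ and $3l^{-2}$. By Proposition \ref{real}(2), the resulting differentials $q^1,\dots,q^\xi$ are pairwise asymptotic modulo $\Gamma_N$.

All fractions $\phi_s/A_s(u_s)$ in round $l$ are $O(l^{-2})$, except those for the transfers $0\to w$ with $w\geq k$, which are asymptotic to $1/l$. Thus Lemma \ref{count} applies with $\lambda_l(w)=0$ for $w<k$ and $\lambda_l(w)\sim1/l$ for $w\geq k$. We get $K=\{0,\dots,k-1\}$, and the limit of $A$ is positive on $K$. Proposition \ref{real}(1) completes the proof.
\end{proof}

For Theorem \ref{flat}, all weights and all transfers must agree asymptotically. We let mass pass from $w$ to $0$ only through the label $*$, where most of it is sent back. The fraction which gets through depends exponentially on the total amount sent back. A vanishing relative change of this amount can therefore turn a divergent series into a convergent one.

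\begin{proof}[Proof of Theorem \ref{flat}]
Let $I=\{0,*,1,\dots,\xi-2\}$ and $1\le k\le\xi-1$. For an ordinary label $w$, put
\[
L=L_l(w)=\begin{cases}\frac12\log l+\log\log l&(w<k),\\[2pt] \frac12\log l&(w\geq k).\end{cases}
\]
At the end of round $l$, the weights are
\begin{equation}\label{weights}
A(*)=2^{-l},\qquad A(w)=\sum_{j>l}(3\log j-j^{-1/4})\,2^{-j}\sim3\cdot2^{-l}\log l,
\end{equation}
and the label $0$ holds the rest of the mass $1$. We describe round $l$ \emph{backwards}, which is the direction of the maps $R_s$, and we measure amounts in units of $2^{-l}$. For each ordinary $w$ in turn, we do the following.
\begin{itemize}
\item[(a)] Move $l^{-1/4}$ from $w$ to $*$.
\item[(b)] Repeat $l$ times: move $L/l$ from $*$ to $w$, and then $L/l$ from $0$ to $*$.
\item[(c)] Move $l^{-1/4}$ from $*$ to $0$.
\item[(d)] Repeat (b) with $3\log l-L$ in place of $L$.
\end{itemize}
After this, we move $1/l$ from $0$ to $*$, $l$ times.

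In total, each ordinary label gains $3\log l-l^{-1/4}$ units, and $*$ gains one unit. So we arrive at the weights \eqref{weights} for $l-1$. Each step moves $o(1)$ units, and every weight stays above half a unit. Hence we have defined a scheme, whose pattern does not depend on $k$.

For two values of $k$, corresponding amounts have ratio tending to $1$. During round $l$, corresponding weights differ by $O(\log\log l)$ units at $0$ and at the ordinary labels, and by $o(1)$ units at $*$. By \eqref{weights}, their ratios also tend to $1$. By Proposition \ref{real}(3), the resulting differentials $q^1,\dots,q^{\xi-1}$ are pairwise flatly asymptotic modulo $\Gamma_N$.

It remains to follow an arbitrary probability vector $p$ through $\mathcal R_l$. The total mass which leaves $0$ is $O(2^{-l}\log l)$. Apart from this mass, the four operations act as follows.
\begin{itemize}
\item[(a)] A fraction asymptotic to $l^{-1/4}/(3\log l)$ of the mass at $w$ goes to $*$.
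\item[(b)] Of the mass at $*$, the fraction $\bigl(1-\frac{L}{l(1+l^{-1/4})}\bigr)^l\sim e^{-L}$ stays, and the rest goes to $w$.
\item[(c)] A fraction asymptotic to $l^{-1/4}$ of the mass at $*$ goes to $0$.
\item[(d)] Of the mass at $*$, a fraction asymptotic to $e^Ll^{-3}$ stays, and the rest goes to $w$.
\end{itemize}
After (a)--(d), the mass at $*$ is $O(l^{-3})$. Up to this error, the mass which started at $w$ is again at $w$, unless it went to $0$ in (c). The label $w$ receives at most $p(*)+O(l^{-3})$ from elsewhere. Thus Lemma \ref{count} applies, where $\lambda_l(w)$ is the product of the first three fractions:
\[
\lambda_l(w)\sim\frac{e^{-L}}{3\sqrt l\,\log l}=
\begin{cases}\dfrac1{3l(\log l)^2}&(w<k),\\[10pt] \dfrac1{3l\log l}&(w\geq k).\end{cases}
\]
The first series converges and the second diverges. Hence $K=\{0,1,\dots,k-1\}$, and $\nu(q^k)=k$ by Proposition \ref{real}(1).
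\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{flat} to the sphere with $g+3$ punctures, for which $\xi=g$. Each $q^k$ has $g+3$ simple poles and $g-1$ simple zeros. The double cover branched at these $2g+2$ points is a hyperelliptic translation surface $\omega^k$ of genus $g$. It has no vertical saddle connection, so its vertical flow is minimal. The maps $f_t$ match the branch points, so they lift, and one of the two lifts has derivative tending to $\mathrm{Id}$.

A transverse measure of such a flow is determined by its class in real cohomology \cite{Kat}. The hyperelliptic involution acts by $-1$ on cohomology and reverses the direction of the flow. Therefore it preserves every transverse measure. All transverse measures thus descend to $q^k$, and there are exactly $k$ ergodic ones.
\end{proof}

\end{document}
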